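# A simpler algorithm for finding Tarski fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fearnley, Pálvölgyi, and Savani proved that a Tarski fixed point in a three-dimensional grid of width $n$ can be found with $O(\log^2 n)$ queries, and deduced a bound of $O(\log^{2\lceil k/3\rceil} n)$ in dimension $k$. We give a short, self-contained proof of both results. It covers the running time, and also inputs that fail to be order preserving. The difficult step, which searches a two-dimensional slice with $O(\log n)$ queries, becomes a pair of interleaved binary searches with one update rule and no special cases. Its correctness rests on the fact that any two points of a grid line are comparable.

## 1 Introduction

By Tarski's theorem [Tar55], an order preserving map from a complete lattice to itself has a fixed point. Several computational problems reduce to finding such a point in a $k$-dimensional grid of width $n$, among them solving simple stochastic games and finding equilibria of supermodular games [EPRY20].

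The recursive binary search of Dang, Qi, and Ye [DQY20] does this with $O(\log^k n)$ queries, and Etessami, Papadimitriou, Rubinstein, and Yannakakis [EPRY20] proved a matching lower bound for $k=2$. Fearnley, Pálvölgyi, and Savani [FPS22] then showed that $O(\log^2 n)$ queries still suffice for $k=3$, and that $O(\log^{2\lceil k/3\rceil} n)$ suffice in general.

Nearly all of the work in [FPS22] goes into an *inner algorithm*, which searches a two-dimensional slice with $O(\log n)$ queries. It maintains a rectangle with witness points on its boundary, in one of nine configurations. Each round repairs the witnesses and then goes through a case analysis, and rectangles of width one and width zero need procedures of their own.

Haslebacher and Lill [HL26] gave the simplest earlier proof that we know of, by searching a level set $x_1+x_2+x_3=t$ in place of a slice. They initialize six bounding points by binary searches and shrink the region between them using two lemmas. They then resolve three terminal configurations, one of which takes a further binary search.

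**Our contribution.** We reprove the results of [FPS22] with an inner algorithm that has no witness points, no initial search, and no terminal phase. The idea is as follows. Any point of the slice that is not a valid output tells us to move left, right, down, or up. A column never contains both a "left" and a "right", and a row never contains both a "down" and an "up" (Lemma 7). We can therefore run one binary search over the columns and another over the rows, and pass each answer to the search that it concerns.

The only danger is that one search finishes and then keeps receiving all the answers. We prevent this by choosing our point to be a fixed point of the function clamped to the at most four central points of the current rectangle.

This gives an algorithm for three dimensions that makes at most $24\lceil\log_2 n\rceil^2$ queries and returns a fixed point or a violation of order preservation (Theorem 10). The bounds on queries and time in dimension $k$ follow (Theorem 12). The upper bounds use no outside result other than Tarski's theorem for finite grids.

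The new material is in Section 4. The division into an outer and an inner algorithm, the plan of repeatedly halving a rectangle in a slice, and the product construction of Section 5 are all due to [FPS22], and we include short proofs of the parts that we need. Moving one coordinate bound according to the signs at a queried point is also the basic step of [HL26]. Clamping, and the extension argument in Lemma 3, are standard.

**Related work.** Stronger bounds are now known for larger $k$. Chen and Li [CL22] used the inner algorithm of [FPS22] to obtain $O(\log^{\lceil (k+1)/2\rceil} n)$ queries. Chen, Li, and Yannakakis [CLY26] obtained $O(\log^2 n)$ queries for $k=4$, and Chen, Gao, Li, Rubinstein, and Yannakakis [CGLRY26] obtained $O(5^k\log^{\lceil\log_2 k\rceil} n)$ for all $k\ge3$. The last two results imply the three-dimensional query bound, but both rely on the theory of safe functions from [CLY23], followed by a candidate elimination argument.

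Chen, Gao, Li, and Yannakakis [CGLY26] gave an algorithm that runs in time $(\log n)^{O(\log^2 k)}$, and announced an $O(\log^2 n)$ query algorithm for $k=5$. Zólomy [Zól26] showed that deterministic algorithms need $\Omega(\log^3 n)$ queries for $k=6$.

## 2 Preliminaries

**Lattices.** For $x,y\in\mathbb Z^k$, write $x\preceq y$ if $x_i\le y_i$ for all $i$. A *box* is a set
$$[a,b]=\{x\in\mathbb Z^k : a\preceq x\preceq b\},\qquad\text{where } a\preceq b.$$
Its *length* in dimension $i$ is $b_i-a_i$. Joins $\bigvee$ and meets $\bigwedge$ in a box are coordinatewise maxima and minima. The empty join is $a$ and the empty meet is $b$.

Throughout, $L$ is a box of width at most $n$, meaning that all of its lengths are at most $n-1$. We take $n\ge2$ and put $\lambda=\lceil\log_2 n\rceil$, so every length is less than $2^\lambda$. All algorithms are deterministic.

**The Tarski fixed point problem.** A *violation* for a function $f$ is a pair $x\preceq y$ with $f(x)\not\preceq f(y)$. A function with no violation is *order preserving*.

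**Theorem 1** ([Tar55]). *An order preserving function from a box to itself has a fixed point.*

Indeed, the iterates of the least element increase until they reach one.

**Definition 2** (Tarski). Given query access to a function $f:L\to L$, output a fixed point of $f$ or a violation for $f$.

The next lemma allows us to assume, in Sections 3 and 4, that $f$ is order preserving.

**Lemma 3.** *Suppose that an algorithm finds a fixed point of every order preserving $f:L\to L$ with at most $q$ queries. Then Tarski on $L$ can be solved with at most $q+1$ queries and $O(q^2)$ additional comparisons of points, by an algorithm that queries the points it outputs.*

*Proof.* Run the algorithm, query its output as well, and stop as soon as two queried points form a violation. Suppose that the set $Q$ of points queried so far contains no violation. Then
$$\bar f(x)=\bigvee\{f(y) : y\in Q,\ y\preceq x\}$$
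is order preserving and agrees with $f$ on $Q$. The run so far is therefore an initial part of the run on $\bar f$, and obeys the same bounds. If it has ended with output $p\in Q$, then $f(p)=\bar f(p)=p$. ∎

**Stable points.** For a box $C=[c,d]\subseteq L$, define the *clamping* map $\pi_C:L\to C$ by
$$\pi_C(x)_i=\min(\max(x_i,c_i),d_i).$$
This map is order preserving. We call $p\in C$ *stable for $f$ in $C$* if $\pi_C(f(p))=p$. At a stable point, for every $i$,
$$f(p)_i<p_i\ \Longrightarrow\ p_i=c_i,\qquad\qquad f(p)_i>p_i\ \Longrightarrow\ p_i=d_i. \tag{1}$$
If $f$ is order preserving, then every box $C\subseteq L$ contains a stable point, by Theorem 1 applied to $\pi_C\circ f$ on $C$.

## 3 The Outer Algorithm

Let $L$ be three-dimensional and let $f:L\to L$ be order preserving. Call a box $B\subseteq L$ *closed* if $f(B)\subseteq B$. The outer algorithm shrinks a closed box to a single point, using the following subroutine.

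**Definition 4** (Inner algorithm). An inner algorithm is given a closed box $B=[a,b]$, a dimension $j$, and an integer $m$ with $a_j\le m\le b_j$. It outputs a point $p\in B$ with $p_j=m$, together with $f(p)$, such that one of the following holds.

- (I1) $p\preceq f(p)$.
- (I2) $f(p)\preceq p$ and $f(p)_j<m$.

**The algorithm.** Start with $[a,b]=L$. While $a\ne b$, pick a dimension $j$ with $a_j<b_j$ and call the inner algorithm with $m=\lceil (a_j+b_j)/2\rceil$.

1. In case (I1), continue with $[p,b]$. This box is closed, since each of its points $x$ satisfies $p\preceq f(p)\preceq f(x)\preceq b$.
2. In case (I2), continue with $[a,f(p)]$. This box is closed, since each of its points $x$ satisfies $x\preceq p$, and hence $a\preceq f(x)\preceq f(p)$.

If the length in dimension $j$ was $w$, then it is now at most $\lfloor w/2\rfloor$, and no other length has grown. So each dimension is picked at most $\lambda$ times. At the end we have a closed box with one point, which is a fixed point. This proves the following.

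**Theorem 5.** *A fixed point of an order preserving function on a three-dimensional box of width at most $n$ can be found with at most $3\lambda$ calls to an inner algorithm.*

## 4 The Inner Algorithm

Let $B$, $j$, and $m$ be as in Definition 4. Relabel the dimensions so that $j=3$, and let $S=\{x\in B : x_3=m\}$ be the slice to be searched.

**Pushes.** We begin by naming the ways in which a point can fail to be a valid output.

**Definition 6.** Let $x\in S$ and $i\in\{1,2\}$.

- $x$ *pushes up* in dimension $i$ if $f(x)_i>x_i$ and $f(x)_3<m$.
- $x$ *pushes down* in dimension $i$ if $f(x)_i<x_i$ and $f(x)_3\ge m$.

A point $x \in S$ that does not push in either dimension is a valid output: it satisfies (I1) if $f(x)_3\ge m$, and (I2) if $f(x)_3<m$.

The key observation is that pushes across a given row or column never disagree.

**Lemma 7.** *If $x$ pushes up in dimension $i$ and $y$ pushes down in dimension $i$, then $x_i\ne y_i$.*

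*Proof.* Suppose that $x_i=y_i$. Since also $x_3=y_3$, the two points differ in at most one coordinate, so they are comparable. Hence $f(x)$ and $f(y)$ are comparable. But $f(x)_i>x_i=y_i>f(y)_i$, whereas $f(x)_3<m\le f(y)_3$. ∎

**The invariant.** The algorithm maintains a rectangle $[l,r]\subseteq S$ with the following property.

> For each $i\in\{1,2\}$, no $x\in S$ with $x_i=l_i$ pushes down in dimension $i$, and no $x\in S$ with $x_i=r_i$ pushes up in dimension $i$.

We start with $[l,r]=S$, for which the invariant holds because $f(B)\subseteq B$.

**The algorithm.** Repeat the following round.

1. Let $C=\big[\lfloor (l+r)/2\rfloor,\ \lceil (l+r)/2\rceil\big]$, with rounding done coordinatewise. Query the at most four points of $C$, and let $p$ be one that is stable for $f$ in $C$.
2. If $p$ does not push, output it. Otherwise, pick a dimension $i$ in which it pushes. Set $l_i:=p_i$ if it pushes up, and $r_i:=p_i$ if it pushes down.

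**Lemma 8.** *A round that does not output a point preserves the invariant. It changes the length $w=r_i-l_i$ to $\lfloor w/2\rfloor$, and this new length is positive.*

*Proof.* Suppose that $p$ pushes up in dimension $i$. By Lemma 7, no $x\in S$ with $x_i=p_i$ pushes down in dimension $i$, so setting $l_i:=p_i$ preserves the invariant. Since $f(p)_i>p_i$, property (1) gives $p_i=\lceil (l_i+r_i)/2\rceil$. So the new length is $r_i-p_i=\lfloor w/2\rfloor$. It is positive because the invariant rules out $p_i=r_i$.

If $p$ pushes down, the same argument applies with the two sides exchanged: $p_i=\lfloor (l_i+r_i)/2\rfloor$, and $p_i\neq l_i$. ∎

**Query complexity.** An integer less than $2^\lambda$ can be halved at most $\lambda-1$ times, rounding down, while remaining positive. By Lemma 8, at most $2(\lambda-1)$ rounds fail to output a point. So the algorithm outputs a point within $2\lambda-1$ rounds, each of which makes at most four queries.

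**Theorem 9.** *There is an inner algorithm that makes at most $8\lambda-4$ queries.*

Combining Theorems 5 and 9 with Lemma 3 solves Tarski with at most $3\lambda(8\lambda-4)+1\le24\lambda^2$ queries, and all other work takes time polynomial in $\log n$.

This is optimal up to a constant factor. By [EPRY20], finding a fixed point of an order preserving function $g$ on $\{1,\dots,n\}^2$ requires $\Omega(\log^2 n)$ queries, and the function $(x,t)\mapsto(g(x),t)$ carries this bound over to three dimensions. We have proved the main theorem.

**Theorem 10.** *Three-dimensional Tarski can be solved with at most $24\lceil\log_2 n\rceil^2$ queries and $\mathrm{poly}(\log n)$ further time. Its deterministic query complexity is $\Theta(\log^2 n)$.*

## 5 Higher Dimensions

To pass to dimension $k$ we use the product construction of [FPS22]. Clamping lets us check it in a few lines.

Let $L=X\times Y$ be a product of boxes, and let $f=(g,h)$ be an arbitrary function, where $g:L\to X$ and $h:L\to Y$. Let $\mathcal A$ be an algorithm that solves Tarski on $X$ with at most $q_A$ queries, and that queries the points it outputs. Let $\mathcal B$ be an algorithm that solves Tarski on any box contained in $Y$ with at most $q_B$ queries.

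**The algorithm.** We run $\mathcal A$. For each point $x$ that it queries we choose a point $y(x)\in Y$ and answer $g(x,y(x))$. Our choices will satisfy
$$h(x,y(x))=y(x),\qquad\qquad x\preceq x'\ \Longrightarrow\ y(x)\preceq y(x'). \tag{2}$$
A repeated query receives its earlier answer. For a new query $x$, let
$$l=\bigvee\{y(x') : x'\preceq x\},\qquad\qquad u=\bigwedge\{y(x') : x'\succeq x\},$$
where $x'$ ranges over the earlier queries. By (2), every member of the first set lies below every member of the second, so $l\preceq u$. Run $\mathcal B$ on the function $y\mapsto\pi_{[l,u]}(h(x,y))$ on the box $[l,u]$.

1. If $\mathcal B$ outputs a violation $y\preceq y'$, then $(x,y)\preceq(x,y')$ is a violation for $f$, because clamping is order preserving. Output it and stop.

2. Otherwise, $\mathcal B$ outputs a point $y$ that is stable for $h(x,\cdot)$ in $[l,u]$. Query $f(x,y)$. If $h(x,y)=y$, set $y(x):=y$ and resume $\mathcal A$. Since $l\preceq y\preceq u$, property (2) still holds.

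3. If instead $h(x,y)_i<y_i$ for some $i$, then $y_i=l_i$ by (1). As $l_i>h(x,y)_i$, the point $l$ is not the least element of $Y$, so the join that defines it is not empty. Hence some earlier query $x'\preceq x$ has $y(x')_i=l_i$. Now
$$(x',y(x'))\preceq(x,y)\qquad\text{and}\qquad h(x',y(x'))_i=l_i>h(x,y)_i,$$
so these two points form a violation. Output it and stop. If $h(x,y)_i>y_i$ for some $i$, use $u$ in the same way.

**Correctness.** It remains to consider the output of $\mathcal A$. If it is a fixed point $x$, then $(x,y(x))$ is a fixed point of $f$, by the first part of (2). If it is a violation $x\preceq x'$, then $(x,y(x))\preceq(x',y(x'))$ is a violation for $f$, by the second part.

**Query complexity.** Each query of $\mathcal A$ costs at most one run of $\mathcal B$ and one more query, which gives the following.

**Theorem 11.** *With $\mathcal A$ and $\mathcal B$ as above, Tarski on $X\times Y$ can be solved with at most $q_A(q_B+1)$ queries.*

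Now let $L$ be $k$-dimensional, and put $s=\lceil k/3\rceil$ and $q=24\lambda^2$. After adding dimensions of length zero, $L$ is a product of $s$ three-dimensional boxes. Apply Theorem 11 recursively, always taking $\mathcal A$ to be the algorithm of Theorem 10, which queries the points it outputs by Lemma 3. The total number of queries is at most
$$q+q^2+\dots+q^s\ \le\ 2q^s\ \le\ (7\lambda)^{2s}.$$

**Time complexity.** Suppose that $f$ is given by a Boolean circuit of size $\mathrm{poly}(\log n,k)$. The recursion contains at most $1+q+\dots+q^{s-1}\le q^s$ runs of the three-dimensional algorithm, and each run makes at most $q$ queries. Apart from the recursive call, handling a query takes a constant number of passes over at most $q$ stored points, one evaluation of $f$, and at most $s$ clampings. So each run accounts for $\mathrm{poly}(\log n,k)$ time.

**Theorem 12.** *For every $k$, Tarski in dimension $k$ can be solved with at most*
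$$\big(7\lceil\log_2 n\rceil\big)^{2\lceil k/3\rceil}=O\big(\log^{2\lceil k/3\rceil}n\big)$$
*queries. If $f$ is given by a Boolean circuit of size $\mathrm{poly}(\log n,k)$, then the running time is at most $\mathrm{poly}(\log n,k)$ times this bound.*

The constant hidden by the $O$ depends on $k$. The same is true of the proof in [FPS22], which also multiplies $\lceil k/3\rceil$ factors of order $\log^2 n$.

## 6 Conclusion

Section 4 uses the third coordinate of $f$ only through the test $f(x)_3\ge m$, and it works unchanged for any order preserving two-valued label on the slice. It therefore solves the two-dimensional problem $\mathrm{Tarski}^*$ of Chen and Li [CL22] with $O(\log n)$ queries, and can replace the inner algorithm of [FPS22] in their result as well.

The dimension of the slice matters only in Lemma 7: two points of a three-dimensional slice that share one further coordinate need not be comparable. Such slices can nevertheless be searched with $O(\log n)$ queries [CLY26], and it would be interesting to know whether that result has an equally short proof.
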